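# Floquet-Markov spin integration from wall collisions, with an exact solution for gravity and diffuse reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on the neutron electric dipole moment (nEDM) need the frequency shifts of spins that move through inhomogeneous and motional fields, often under a periodic dressing field. The Floquet-Markov master equation expresses these shifts through a complex spectrum, which is currently estimated by sampling the field along simulated trajectories. We show that free flight, gravity and bulk scattering can be summed exactly, so that only the correlation between wall collisions has to be simulated. The resulting estimator has no time step, and its bias falls exponentially with window length. At large precession frequency $\omega$, the product of mean-square error and operation count improves on the sampled method by factors of at least order $\omega^7$, $\omega^5$ and $\omega^3$ for the $B^2$, linear-in-E and $E^2$ shifts. We also find the spectrum exactly for ultracold neutrons under gravity in a rectangular cell with a partly diffuse floor and ceiling.

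## I. Introduction

An nEDM measurement depends on accurate knowledge of the small frequency shifts caused by field gradients and by the motional field. For realistic cells these are obtained by simulation, and direct integration of the Bloch equation is slow, especially with a dressing field. Tat [1] used the Floquet-Markov master equation (FMME) to reduce the task to estimating a spectrum, and reported a runtime an order of magnitude below that of a Runge-Kutta integrator. That estimate must still sample the field faster than the highest Floquet frequency. It is biased by both the window and the time step, and it leaves the whole shift to Monte Carlo averaging.

Here we replace it with an estimator that acts only at wall collisions, and we prove error bounds for both. We then solve exactly a cell with both diffuse reflection and gravity, the two effects that Ref. [1] identifies as lacking an analytic treatment. All results are analytic, and we report no simulations or timings.

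## II. Frequency Shifts and Trajectory Correlations

The linear-in-E shift was analyzed in [2] and related to the velocity autocorrelation in [3]. Its high-frequency limit, and those of the $B^2$ and $E^2$ shifts, follow from integration by parts [4]. Spectra at all frequencies are known for specular rectangular cells with bulk scattering [5]. For diffuse walls, Golub et al. [6] summed over pairs of flights. They obtained an exact result for planar motion in a circle and approximations for other shapes. Rao and Golub [7] later gave a fitted model for rectangles. Neither treatment includes gravity, whose effects have been studied through height distributions, approximate models and simulation [8, 9]. Recent refinements of the master equation itself [10, 11] take the noise correlations as given.

We draw on several earlier ideas. The description of adiabatic relaxation by velocity kicks goes back to [12]. Using an approximate solution of a generator equation to reduce variance is standard [13], and our trapezoidal lag window is that of [14]. The exact solution combines the images of [5] with a summation over partly diffuse reflections in the manner of [6, 15]. To our knowledge, the identity (6), the estimator (8) with its error bounds, and the solution (14) are new.

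## III. Floquet-Markov Rates and Particle Motion

Set $\hbar=1$ and let $\xi_t=(\mathbf r_t,\mathbf v_t)$ be the state of a particle. Its spin Hamiltonian is $H_0(t)+\sum_i f_i(\xi_t)\sigma^{(i)}$, where $H_0$ has period $2\pi/\omega_d$ and each $\sigma^{(i)}$ is a Pauli matrix. Gradient and motional fields are listed as separate terms. We take each $f_i$ to be a real polynomial, as in the usual field expansions [9], and move its mean into $H_0$.

The complex spectrum of two such fields is

$$J_{fh}=\int_0^\infty e^{-st}\langle f(\xi_0)h(\xi_t)\rangle\,dt, \tag{1}$$

and $J_{fh}(\omega)$ denotes its limit as $s\to-i\omega$ from $\operatorname{Re}s>0$.

Let $\Phi_\pm$ be the Floquet modes and $\mu_\pm$ the quasi-energies. Write $\langle\Phi_+(t)|\sigma^{(i)}|\Phi_-(t)\rangle=\sum_kX^{(i)}_ke^{ik\omega_dt}$ and $\omega_k=\mu_+-\mu_-+k\omega_d$. The FMME of [1] assumes nondegenerate quasi-energies, so $\omega_k\neq0$. It gives

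$$\delta\omega=2\operatorname{Im}\zeta,\qquad T_1^{-1}=4\operatorname{Re}\zeta,\qquad \zeta=\sum_{k,i,j}J_{f_jf_i}(\omega_k)X_k^{(i)}X_k^{(j)*}. \tag{2}$$

We keep this second-order description. Our subject is the evaluation of $J$.

The particle moves in a bounded, piecewise smooth cell with acceleration $-g\hat{\mathbf z}$. Wall reflection is elastic. It follows Lambert's law with probability $\epsilon$, the local diffusivity, and is otherwise specular. Bulk collisions occur at Poisson rate $\lambda\ge0$ and redraw the velocity from a Maxwellian, as in [5]. The equilibrium density $\rho$ is Maxwell-Boltzmann if $\lambda>0$. If $\lambda=0$ it is microcanonical, and different energies are treated separately. In either case $(\mathbf r_{-t},-\mathbf v_{-t})$ has the same law as $\xi_t$.

Let $t_n$ be the times of wall hits and $\Delta P_n$ the jump of $P(\xi_t)$ at $t_n$. Write $\|\cdot\|_p$ for the $L^p$ norm in equilibrium. The FMME presupposes a finite correlation time $\tau$, and we use the following precise form of that assumption.

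- **(A1)** If $U$ and $V$ depend on the trajectory in two time intervals at least $k\tau$ apart, $k=0,1,\dots$, then $|\operatorname{Cov}(U,V)|\le e^{-k}\|U\|_2\|V\|_2$.
- **(A2)** For every polynomial $P$, the quantity $K_P=\big\|\sum_{0<t_n\le\tau}|\Delta P_n|\big\|_4$ is finite.

Appendix D proves both conditions in two settings:

- **(i)** $\lambda>0$ in a convex cell, with either specular walls or $g=0$. This covers the helium-3 benchmark cell of [1].
- **(ii)** $\lambda=0$ and any $g\ge0$ in an upright convex prism, such as a box or cylinder, with $\epsilon$ bounded below by a positive constant on all walls.

## IV. Wall-Collision Form of the Complex Spectrum

Let $\Pi$ average a function over the Maxwellian at fixed position. Away from the walls, the forward and backward generators are

$$\mathcal L_\pm=\pm(\mathbf v\cdot\nabla_{\mathbf r}-g\,\partial_{v_z})+\lambda(\Pi-1). \tag{3}$$

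Assign weight 2 to each coordinate and weight 1 to each velocity component. The streaming term lowers the weight of a monomial. So does $\Pi$, unless the monomial contains no velocity, in which case $\Pi$ fixes it. On polynomials of bounded weight, $\mathcal L_\pm$ are therefore triangular matrices with diagonal entries $0$ and $-\lambda$. For $s\ne0,-\lambda$ we can define the polynomials

$$F=(s-\mathcal L_-)^{-1}f,\qquad G=(s-\mathcal L_+)^{-1}h. \tag{4}$$

For a quantity $Z_n$ attached to each hit, let $\langle Z_n\rangle_w$ be its expected sum per unit time. If it depends on that hit alone, then

$$\langle Z_n\rangle_w=\oint dA\int_{\mathbf v\cdot\hat{\mathbf n}>0}d^3v\,(\mathbf v\cdot\hat{\mathbf n})\,\rho\,\overline Z, \tag{5}$$

where $\hat{\mathbf n}$ is the outward normal and the bar averages over the outgoing velocity.

Let $F_n^-$ be the value of $F$ just before hit $n$. Appendix A shows that, under (A2) and for $\operatorname{Re}s>0$,

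$$\boxed{J_{fh}=\langle fG\rangle+\langle F_n^-\Delta G_n\rangle_w-\Big\langle\Delta G_n\sum_{m<n}e^{-s(t_n-t_m)}\Delta F_m\Big\rangle_w} \tag{6}$$

The first two terms are rational functions of $s$. Their coefficients are equilibrium volume and surface moments, which are computed once per cell and treated as exact below. Only the last term involves trajectories, and it contains no sum over bulk collisions.

## V. Spectrum Estimation

### A. Collision Filter

Fix $s=-i\omega\ne0$ and a window $W=b\tau$, with $b$ a positive integer. Start a particle in equilibrium and follow it for a time $2W$. Begin with $y=Y=0$ and $t_0=0$, and at each wall hit apply, in order,

$$\begin{aligned}
y&\leftarrow y\,e^{i\omega(t_n-t_{n-1})},\\
Y&\leftarrow Y+y\,\Delta G_n/W\qquad\text{if }t_n>W,\\
y&\leftarrow y+\Delta F_n .
\end{aligned} \tag{7}$$

With $\overline Y$ the mean over $N$ independent particles, the estimate is

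$$\hat J_{fh}=\langle fG\rangle+\langle F_n^-\Delta G_n\rangle_w+\langle F\rangle\langle G\rangle\frac{e^{i\omega W}-e^{2i\omega W}}{W}-\overline Y. \tag{8}$$

The third term accounts for the nonzero mean of the kicks, such as the impulse with which the floor supports the particle.

Like the Goertzel filter in [1], Eq. (7) uses constant memory, and one trajectory serves all the $\omega_k$. The mean number of events per particle is $2W(\lambda+\langle1\rangle_w)$, whatever the Larmor and dressing frequencies.

### B. Bias and Variance

Under (A1) and (A2), Appendix B gives, for every real $\omega\ne0$,

$$|\mathbb E\hat J-J|\le\frac{K_FK_G}{\tau}\,\frac{2.6\,e^{-b}}{b},\qquad
\|\hat J-\mathbb E\hat J\|_2\le\frac{K_FK_G}{\tau}\,\frac{2b}{\sqrt N}. \tag{9}$$

The window bias is thus exponentially small. The triangular window of Bartlett's method, used in [1], has a bias inversely proportional to its length.

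The prefactor in (9) is also small at high frequency. The map $P\mapsto K_P$ is a seminorm that vanishes on functions of position, because position does not jump. Equation (4) gives $F=f/s+O(|s|^{-2})$ in a fixed finite-dimensional space, and likewise for $G$. Put $d_f=2$ for a gradient field and $d_f=1$ for a motional field. Then, at fixed $W$ and even for $N=1$,

$$\|\hat J_{fh}-J_{fh}\|_2=O\big(|\omega|^{-d_f-d_h}\big)\qquad(|\omega|\to\infty). \tag{10}$$

Parseval's identity gives $\sum_k|X_k^{(i)}|^2\le1$. Hence the root-mean-square (rms) error that the retained harmonics contribute to $\delta\omega$ is at most $2\sum_{i,j}\max_k\|\hat J_{f_jf_i}(\omega_k)-J_{f_jf_i}(\omega_k)\|_2$, however many are kept.

## VI. Exact Spectrum with Gravity and Diffuse Reflection

Consider the box $[0,L_x]\times[0,L_y]\times[0,L_z]$ with $g>0$ and $\lambda=0$. The vertical walls are specular. The floor has diffusivity $\epsilon_0>0$ and the ceiling has any diffusivity $\epsilon_1$. In this section $f$ and $h$ may be any bounded real functions of position and velocity.

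Let $u$ be the speed at the floor and $\mathbf p$ the horizontal velocity. Integrals over $\mathbf p$ cover the disc $p<u$. The time taken to rise from the floor to the top of a flight, whether ceiling or apex, is

$$t_p=\frac{\sqrt{u^2-p^2}-\sqrt{\max(u^2-p^2-2gL_z,\,0)}}{g}. \tag{11}$$

Label the floor by $a=0$ and the top by $a=1$, and let leg $a$ be the part of the motion that leaves $a$. A state is specified by its horizontal position, $\mathbf p$, $a$, and the time $t\in(0,t_p)$ spent on the leg.

Reflect positions and velocities in the vertical walls, so that $f$ becomes periodic. Expand it as $\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}f_{\mathbf q,a}(\mathbf p,t)$, with $\mathbf q=(\pi n_x/L_x,\pi n_y/L_y)$ and integers $n_x,n_y$. Do the same for $h$. With $s_p=s-i\mathbf q\cdot\mathbf p$ and $\kappa=e^{-s_pt_p}$, define

$$\begin{aligned}
A_a&=\int_0^{t_p}e^{-s_p(t_p-t)}f^*_{\mathbf q,1-a}\,dt,\qquad
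B_a=\int_0^{t_p}e^{-s_pt}h_{\mathbf q,a}\,dt,\\
C&=\sum_a\int_0^{t_p}\!dt\int_t^{t_p}\!dt'\,e^{-s_p(t'-t)}f^*_{\mathbf q,a}(t)\,h_{\mathbf q,a}(t').
\end{aligned} \tag{12}$$

These integrals are elementary for polynomial fields.

Let $\chi=1$ if $p^2<u^2-2gL_z$ and $\chi=0$ otherwise. Introduce

$$\begin{gathered}
\mathcal E=\begin{pmatrix}\epsilon_0&0\\0&\epsilon_1\chi\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Q=[1-\kappa S(1-\mathcal E)]^{-1},\\
\alpha=\int\mathcal EQA\,d^2p,\qquad
\beta=\int\mathcal EQB\,d^2p,\qquad
M=\int(\mathcal E-\kappa\,\mathcal EQS\mathcal E)\,d^2p .
\end{gathered} \tag{13}$$

If the ceiling is specular or out of reach, only the $a=0$ entries of $\alpha$, $\beta$ and $M$ are kept. With $\mathcal Z=\int2t_p\,d^2p$, the spectrum is

$$\boxed{J_{fh}=\frac1{\mathcal Z}\sum_{\mathbf q}\left\{\int\big[C+A^{T}(1-\mathcal E)QB\big]\,d^2p+\alpha^TM^{-1}\beta\right\}} \tag{14}$$

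Appendix C derives this formula. It also shows that $M$ is invertible and the series converges absolutely at every real $\omega\neq0$. Together, Eqs. (2) and (14) give all three shifts, with or without dressing, and need neither an adiabatic approximation nor a simulation.

As an example, take $\epsilon_0=1$ and $u^2\le2gL_z$, and now measure $x$ from the center of the cell. Its periodic extension is a triangle wave, and (14) becomes

$$J_{xx}=\sum_{n=1,3,\dots}\frac{8L_x^2}{\pi^4n^4\mathcal Z}\left[\int\frac{2s_pt_p-1+\kappa^2}{s_p^2}\,d^2p+\frac{\big(\int(1-\kappa^2)s_p^{-1}\,d^2p\big)^2}{\int(1-\kappa^2)\,d^2p}\right], \tag{15}$$

with $s_p=s-i\pi np_x/L_x$. Differentiating the correlation function gives the spectra involving the motional field:

$$J_{xv_x}=-J_{v_xx}=sJ_{xx}-\langle x^2\rangle,\qquad J_{v_xv_x}=-sJ_{xv_x}. \tag{16}$$

## VII. Comparison with Theory

### A. Horizontal Gradient

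Take $f=h=x$, with $\langle x\rangle=0$, in any cell. Then $G=x/s+v_x/[s(s+\lambda)]$, and $F$ is the same with $v_x$ reversed. Stationarity of $xv_x$ and $v_x^2$ gives $\langle x\,\Delta v_x\rangle_w=-\langle v_x^2\rangle$ and $\langle v_x^-\Delta v_x\rangle_w=-\tfrac12\langle(\Delta v_x)^2\rangle_w$. Equation (6) becomes

$$J_{xx}=\frac{\langle x^2\rangle}{s}-\frac{\langle v_x^2\rangle}{s^2(s+\lambda)}
+\frac{\big\langle\tfrac12(\Delta v_{x,n})^2+\Delta v_{x,n}\sum_{m<n}e^{-s(t_n-t_m)}\Delta v_{x,m}\big\rangle_w}{s^2(s+\lambda)^2}. \tag{17}$$

The second term has real part $\langle v_x^2\rangle\lambda/[\omega^2(\omega^2+\lambda^2)]$, the bulk relaxation law of [12]. For $\lambda=0$ it gives $\operatorname{Re}J_{xv_x}\simeq\langle v_x^2\rangle/\omega^2$, the adiabatic linear-in-E result of [2, 4].

Between two specular walls a distance $L$ apart, with $\lambda=0$ and $|v_x|=v$, the kicks alternate in sign. The last term then sums to $2v^3\tanh(sL/2v)/(Ls^4)$. Expanding $\tanh$ in partial fractions recovers the image series $J_{xx}=\sum_{n=1,3,\dots}8L^2s/\{\pi^4n^4[s^2+(\pi nv/L)^2]\}$.

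### B. Vertical Gradient

In the setting of Eq. (15), take $f=h=z-\langle z\rangle$. The mean height is $u^2/5g$ and its variance is $3u^4/175g^2$. Here $G=h/s+v_z/s^2-g/s^3$, and $F$ again follows by reversing the velocity.

The vertical launch speeds $w_n$ are independent, with density $2w/u^2$. Floor hits occur at rate $3g/4u$, with $\Delta v_{z,n}=w_{n-1}+w_n$ and $t_{n+1}-t_n=2w_n/g$. The sum in (6) is therefore geometric, and gives the elementary formula

$$J_{zz}=\frac{3u^4}{175g^2s}-\frac{u^2}{5s^3}-\frac{g^2}{s^5}+\frac{3g}{4us^4}\left[\frac{17u^2}{18}+\varphi_2+\frac{\varphi_1^2}{1-\varphi_0}\right], \tag{18}$$

where $\varphi_m=\int_0^u(2w/u^2)(w+2u/3)^me^{-2sw/g}\,dw$.

On expanding at $s=0$, all five singular orders cancel and leave $J_{zz}(0)=u^5/200g^3$. This value can be checked independently. The integrals of $f$ over successive flights are independent, have zero mean, and equal $2(w^3/3-u^2w/5)/g^2$. Half the hit rate times their mean square is again $u^5/200g^3$.

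## VIII. Performance

The Goertzel method of [1] takes samples $f_k=f(\xi_{k\Delta t})$ over a window $T=n_s\Delta t$. In our sign convention it averages

$$\tilde J_{fh}=\frac{\Delta t}{n_s}\sum_{j,k=0}^{n_s}\Theta(j-k)\,f_kh_j\,e^{i\theta(j-k)},\qquad\theta=\omega\Delta t, \tag{19}$$

over particles, with $\Theta(0)=1/2$. A zero-padded FFT evaluates the same sum. The Nyquist condition $|\theta|<\pi$ requires more than $|\omega|T/\pi$ samples.

Let $\overline{fh}$ be the time average over the window, and put $\eta(\theta)=(\theta/2)\cot(\theta/2)$. Appendix B shows that, for fixed $T$ and $\theta$, the mean of (19) over $N$ particles satisfies

$$\liminf_{\omega\to\infty}\ \omega^2\,\|\tilde J-J\|_2^2\ \ge\ (1-\eta)^2\langle fh\rangle^2+\frac{\eta^2}{N}\operatorname{Var}\overline{fh}. \tag{20}$$

The variance is positive unless $fh$ is constant. The bound persists with $\eta=1$ if each flight is integrated exactly, so removing the time step alone would not give (10).

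The same argument applies to each of the three shifts. Table I compares the two methods in a static holding field.

| Shift | Size | Rms error of (19), at least | Rms error of (8), at most | Gain, at least |
|---|---|---|---|---|
| $B^2$ | $\omega^{-1}$ | $\omega^{-1}$ | $\omega^{-4}$ | $\omega^7$ |
| Linear in E | $\omega^{-2}$ | $\omega^{-1}$ | $\omega^{-3}$ | $\omega^5$ |
| $E^2$ | $\omega^{-1}$ | $\omega^{-1}$ | $\omega^{-2}$ | $\omega^3$ |

*Table I. Orders in the Larmor frequency at fixed perturbing fields, particle motion, windows, $N$ and $\theta$. The gain is the ratio of mean-square error times operation count.*

For dressed spins, replace $H_0(t)$ by $\Lambda H_0(\Lambda t)$. This multiplies every $\omega_k$ by $\Lambda$ and leaves the $X_k^{(i)}$ unchanged. For a fixed set of harmonics, the upper bounds hold with $\Lambda$ in place of $\omega$. The lower bounds hold whenever the corresponding part of the quadratic form (B5) is not constant.

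For a uniform gradient one could instead sample the velocity, as in [3], and use (16). Applying (20) to $J_{v_xv_x}$ gives errors of at least order $\omega^{-3}$, $\omega^{-2}$ and $\omega^{-1}$. These remain one power above ours, at a cost that still grows with $\omega$.

The parameters of [1] indicate the scales involved. They give $L=1$ m, $\langle v_x^2\rangle=287\ \mathrm{m^2/s^2}$ and $\omega=1019\ \mathrm{s^{-1}}$. A particle makes about 41 wall hits per second, compared with $10^4$ field samples. The mean-square kick rate is $\langle(\Delta v_x)^2\rangle_w=4\langle|v_x|^3\rangle/L$, and a numerator of this size makes the last term of (17) at most about $3.5\times10^{-4}$ of the first. By comparison, the time-step bias $1-\eta$ of the sampled method is $8.7\times10^{-4}$ at the Larmor frequency and $3.3\%$ at 1 kHz.

## IX. Conclusion

We have reduced the spectrum in the FMME to equilibrium moments and a correlation between wall collisions. The resulting estimator has a cost independent of frequency, an exponentially small window bias, and an error that falls one to three powers of $\omega$ faster than that of field sampling. For ultracold neutrons between a rough floor and ceiling, Eq. (14) removes the need for simulation.

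The gains are high-frequency statements, and we claim none when precession is slow compared with the motion across the cell. The estimator excludes $\omega=0$, which enters $T_2$ but not Eq. (2). The exact solution requires specular vertical walls. When all walls are rough, Eqs. (6)–(10) still apply, but the last term of (6) must be simulated.

## Appendix A: Derivation of the Wall-Collision Form

Take $\operatorname{Re}s>0$. Polynomials have finite equilibrium moments, so (A2) makes every sum and integral below absolutely convergent in mean.

Between wall hits, the expected rate of change of $e^{-st}G(\xi_t)$ is $e^{-st}(\mathcal L_+-s)G=-e^{-st}h$. Dynkin's formula, with the wall jumps kept explicitly, gives

$$\mathbb E\Big[\int_0^\infty e^{-st}h(\xi_t)\,dt\,\Big|\,\xi_0\Big]=G(\xi_0)+\mathbb E\Big[\sum_{t_n>0}e^{-st_n}\Delta G_n\,\Big|\,\xi_0\Big].$$

Multiplying by $f(\xi_0)$ and averaging,

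$$\begin{aligned}
J_{fh}-\langle fG\rangle&=\mathbb E\Big[f(\xi_0)\sum_{t_n>0}e^{-st_n}\Delta G_n\Big]\\
&=\Big\langle\Delta G_n\int_{-\infty}^{t_n}e^{-s(t_n-t)}f(\xi_t)\,dt\Big\rangle_w .
\end{aligned}$$

To justify the second line, consider the expected contribution of pairs $t<t_n$ with $t\in(j,j+1]$ and $t_n\in(l,l+1]$. By stationarity it depends only on $l-j$. Summing over $l$ at $j=0$ gives the first line, and summing over $j$ at $l=0$ gives the second.

By detailed balance, the motion read backward in time is Markov with bulk generator $\mathcal L_-$. The wall jumps of $F$ along it are $-\Delta F_m$. Hit times, counted backward from a fixed time, are stopping times of this process, and at each of them $\Delta G_n$ is already known. We may therefore apply Dynkin's formula to the reversed process from $t_n$. Inside the last average, this replaces the integral by

$$F_n^--\sum_{m<n}e^{-s(t_n-t_m)}\Delta F_m ,$$

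which proves (6).

## Appendix B: Error Bounds

### 1. Collision Filter

Stationarity gives $\langle\mathcal L_+P\rangle+\langle\Delta P_n\rangle_w=0$ for every polynomial $P$. The bulk collision term has zero mean, so $\langle\mathcal L_+P\rangle=-\langle\mathcal L_-P\rangle$. Since $f$ and $h$ have zero mean, Eq. (4) yields

$$\langle\Delta F_n\rangle_w=s\langle F\rangle,\qquad\langle\Delta G_n\rangle_w=-s\langle G\rangle. \tag{B1}$$

Take $\operatorname{Re}s>0$ at first, with $-s$ in place of $i\omega$ in (7) and (8). Evaluate the last average in (6) using the hits with $W<t_n\le2W$. Pairs with $t_m>0$ contribute $\mathbb EY$. The remaining pairs contribute $\mathbb E[UV]/W$, where

$$U=\sum_{t_m\le0}e^{st_m}\Delta F_m,\qquad V=\sum_{W<t_n\le2W}e^{-st_n}\Delta G_n .$$

By (B1), $\mathbb EU=\langle F\rangle$ and $\mathbb EV=-\langle G\rangle(e^{-sW}-e^{-2sW})$. Comparing (6) with (8),

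$$\mathbb E\hat J-J=\frac{\mathbb E[UV]-\mathbb EU\,\mathbb EV}{W}. \tag{B2}$$

Split $U$ and $V$ into blocks of duration $\tau$. These have $L^2$ norms at most $K_F$ and $K_G$, respectively. Block $j\ge0$ of $U$, counted backward, and block $l\ge0$ of $V$ are $(b+j+l)\tau$ apart. By (A1), the numerator of (B2) has modulus at most

$$K_FK_G\sum_{j,l\ge0}e^{-b-j-l}<2.6\,e^{-b}K_FK_G .$$

The polynomials $F$ and $G$ are continuous in $s$ near $-i\omega$, and (A1) makes the integral (1) absolutely convergent there. Letting $s\to-i\omega$ proves the first bound in (9).

For the second bound, note that

$$|Y|\le\frac1W\Big(\sum_{0<t_m\le2W}|\Delta F_m|\Big)\Big(\sum_{W<t_n\le2W}|\Delta G_n|\Big).$$

The Hölder and Minkowski inequalities give $\|Y\|_2\le(2bK_F)(bK_G)/(b\tau)$. Averaging over independent particles supplies the factor $N^{-1/2}$.

Every term of (8) after the first is $O(\omega^{-2})$ in $L^2$, and so is the bias. We therefore also have

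$$J_{fh}(\omega)=i\langle fh\rangle/\omega+O(\omega^{-2}). \tag{B3}$$

### 2. Sampled Estimator

Put $z=e^{i\theta}$, $h_{n_s+1}=0$ and $\delta_l=h_l-h_{l-1}$. Summation by parts gives

$$\sum_{j=k}^{n_s}z^{j-k}h_j=\frac{1}{1-z}\Big(h_k+\sum_{l=k+1}^{n_s+1}z^{l-k}\delta_l\Big).$$

Let $V_f$ be the total variation of $f(\xi_t)$ over the window, plus its absolute values at both ends. This is almost surely finite. We have $\sum_l|\delta_l|\le V_h$, and a second summation by parts gives $|\sum_{k<l}z^{l-k}f_k|\le V_f/|1-z|$.

Now use $(1-z)^{-1}-\tfrac12=\tfrac i2\cot(\theta/2)$ and $|1-z|\ge2|\theta|/\pi$. On each trajectory,

$$\Big|\tilde J_{fh}-\frac{i\eta(\theta)}{\omega}\,\frac1{n_s}\sum_kf_kh_k\Big|\le\frac{\pi^2V_fV_h}{4\omega^2T}. \tag{B4}$$

Thus $\omega\tilde J_{fh}\to i\eta\,\overline{fh}$ almost surely. Equation (B3) and Fatou's lemma give (20). Taking $\Delta t\to0$ first in (B4) covers exact integration along the flights.

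Suppose the window average of a polynomial $\phi$ has zero variance. Shifting the window and differentiating then gives $\phi(\xi_{t+T})=\phi(\xi_t)$ almost surely. This contradicts (A1) unless $\phi$ is constant in equilibrium.

Inserting (B4) into (2) shows that the sampled shift is, to leading order, the window average of

$$2\sum_k\frac{\eta(\omega_k\Delta t)}{\omega_k}\Big|\sum_if_iX_k^{(i)}\Big|^2. \tag{B5}$$

In a static field this is proportional to $|\mathbf b_\perp^B+\mathbf b_\perp^E|^2/\omega$, where $\mathbf b_\perp^B$ and $\mathbf b_\perp^E$ are the transverse gradient and motional fields. Each of the three parts $|\mathbf b_\perp^B|^2$, $\mathbf b_\perp^B\cdot\mathbf b_\perp^E$ and $|\mathbf b_\perp^E|^2$, if nonconstant, therefore produces an rms error of at least order $1/\omega$. The cross term is odd in velocity and has zero mean, so by (B3) the linear-in-E shift itself is $O(\omega^{-2})$. With (10) and the operation counts, this gives Table I.

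## Appendix C: Derivation of the Exact Spectrum

### 1. Solution for $\operatorname{Re}s>0$

Reflection in the vertical walls unfolds the motion onto a horizontal torus, where the Fourier modes decouple. The microcanonical measure is uniform in horizontal position. On each leg it is proportional to $d^2p\,dz/|v_z|=d^2p\,dt$, with total mass $\mathcal Z$.

For one Fourier mode of $h$, write the expectation of $\int_0^\infty e^{-st}h\,dt$ from a given initial state as $e^{i\mathbf q\cdot\mathbf r}\psi$. Let $\psi_a^{\rm in}(\mathbf p)$ and $\psi_a^{\rm out}(\mathbf p)$ be the values of $\psi$ on arriving at and leaving $a$. Along leg $a$,

$$\psi(t)=\int_t^{t_p}e^{-s_p(t'-t)}h_{\mathbf q,a}(t')\,dt'+e^{-s_p(t_p-t)}\psi_{1-a}^{\rm in}.$$

This mode therefore contributes $\mathcal Z^{-1}\int(C+A^T\psi^{\rm in})\,d^2p$ to $J_{fh}$.

Lambert reflection makes $\mathbf p$ uniform on the disc allowed at that wall. Specular reflection and passage through an apex leave $\mathbf p$ unchanged. Hence

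$$\psi^{\rm out}=B+\kappa S\psi^{\rm in},\qquad
\psi^{\rm in}=(1-\mathcal E)\psi^{\rm out}+\mathcal Ec,\qquad
\int\mathcal E(\psi^{\rm out}-c)\,d^2p=0, \tag{C1}$$

where the constants $c_a$ are the averages of $\psi_a^{\rm out}$ over the two discs.

Since $[S(1-\mathcal E)]^2=(1-\epsilon_0)(1-\epsilon_1\chi)$, the geometric series for $Q$ converges uniformly for $|\kappa|\le1$. The first two equations in (C1) give $\psi^{\rm out}=QB+\kappa QS\mathcal Ec$, and the third becomes $Mc=\beta$. The same series shows that $1+\kappa(1-\mathcal E)QS=Q^T$. Thus

$$\psi^{\rm in}=(1-\mathcal E)QB+Q^T\mathcal Ec,$$

which gives (14) once $M$ is known to be invertible.

### 2. Invertibility

Let $\operatorname{Re}s\ge0$ and $s\ne0$, and suppose $Mc=0$. Then (C1) has a solution with $B=0$. Its last two equations imply

$$\int|\psi^{\rm in}|^2d^2p=\int|\psi^{\rm out}|^2d^2p-\sum_a\int\mathcal E_{aa}(2-\mathcal E_{aa})\,|\psi_a^{\rm out}-c_a|^2d^2p .$$

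Its first equation gives $|\psi^{\rm out}|\le|\psi^{\rm in}|$, so the last sum must vanish. It follows that $\psi^{\rm in}=\psi^{\rm out}$, that $\psi_0^{\rm out}=c_0$ and $\psi_1^{\rm out}=\kappa c_0$, and that $c_0=\kappa^2c_0$.

If $c_0\ne0$, the continuous function $s_pt_p$ takes values in $i\pi\mathbb Z$. It tends to zero as $p\to u$, so it vanishes identically, which contradicts $s\ne0$. Therefore $c_0=0$, and then $c_1=0$ whenever that entry is present.

### 3. Convergence at Real Frequency

Expand $M-\int\mathcal E\,d^2p$ in the geometric series for $Q$. Each term contains a factor $e^{im\mathbf q\cdot\mathbf p\,t_p}$ with $m\ge1$. The function $pt_p$ is piecewise analytic and nowhere locally constant. Each term is therefore the Fourier transform of an integrable function of $\mathbf p\,t_p$, which depends continuously on $s$ in $L^1$.

By the Riemann-Lebesgue lemma, $M\to\int\mathcal E\,d^2p$ as $|\mathbf q|\to\infty$, uniformly for bounded $s$ with $\operatorname{Re}s\ge0$. Combined with invertibility, this bounds $M^{-1}$ uniformly in $\mathbf q$ on compact subsets of $\{\operatorname{Re}s\ge0,\ s\ne0\}$.

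Since $t_p\le u/g$, each term of (14) is then at most a constant times $\|f_{\mathbf q}\|_2\|h_{\mathbf q}\|_2$. These products are summable by Parseval's identity and the Cauchy-Schwarz inequality. The series thus converges absolutely, and the limit $s\to-i\omega$ may be taken term by term.

## Appendix D: Verification of (A1) and (A2)

For (A1) it suffices to prove Doeblin's condition: at some time $t_0$, the law of $\xi_{t_0}$ dominates a fixed measure of mass $c>0$, whatever the initial state. The transition operator at time $kt_0$, minus the equilibrium average, then has norm at most $2(1-c)^k$ on $L^\infty$ and at most $2$ on $L^1$. By Riesz-Thorin interpolation, its $L^2$ norm is at most $2(1-c)^{k/2}$. Choose $\tau=kt_0$ so that this is at most $1/e$. The Markov property then gives (A1).

### 1. Mixing in Setting (i)

Let the cell contain a ball of radius $3R$ about $\mathbf r_c$, and choose $t_0>0$ with $gt_0^2/2\le R$. With fixed positive probability there are exactly two bulk collisions before $t_0$, one in the first third of the interval and one in the last.

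Let the first occur at $\mathbf r$, and let $t$ be the time between them. For any $\mathbf r'$ within $2R$ of $\mathbf r_c$, the parabola

$$(1-t'/t)\,\mathbf r+(t'/t)\big[\mathbf r'+\tfrac12gt(t-t')\hat{\mathbf z}\big],\qquad0\le t'\le t,$$

stays in the cell by convexity, and its initial velocity is bounded. The position of the second collision thus has a density bounded below on that ball. The velocity is then redrawn, which gives Doeblin's condition.

### 2. Mixing in Setting (ii)

All flights have bounded duration. Let the cross-section contain a disc of radius $3R$, and write $D_R$ and $D_{2R}$ for the concentric discs of radii $R$ and $2R$. Call a diffuse emission *steep* if it lies within a small fixed angle of the vertical. Choose the angle so that eight steep flights cover a horizontal distance less than $R$, and so that all steep flights from the floor reach the ceiling if $u^2>2gL_z$.

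At every hit, a steep emission aimed horizontally at $D_R$ has probability bounded below. By convexity, the resulting flight cannot end on a side wall. Using a bounded number of such flights, the particle reaches the floor inside $D_{2R}$ within a bounded time, with probability bounded below.

Now consider steep floor-to-floor excursions with arbitrary azimuths. The horizontal displacement $\mathbf d$ and duration of one flight lie on a curved surface in $\mathbb R^3$. Two points of this surface generically have different tangent planes. The total displacement and duration of two excursions therefore have a law that dominates a nonzero bounded density. By symmetry it also dominates the mirror image of that density under $\mathbf d\to-\mathbf d$.

The convolution of these two densities is continuous, and its time integral at $\mathbf d=0$ is positive. Hence four excursions have a density bounded below on some set $|\mathbf d|<\delta$, $|t-T_0|<\delta'$.

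Compose $k$ such groups, keeping their endpoints in $D_{2R}$. For large $k$, the resulting density is bounded below for all endpoints in $D_R$ and all durations within $k\delta'/2$ of $kT_0$. Take $k\delta'$ larger than the range of the initial arrival time. The place and time of the final floor hit then dominate a fixed nonzero measure. Requiring that hit to be diffuse gives Doeblin's condition at any fixed later time.

### 3. Moments

Both cells are convex. Let $\ell$ be the diameter and $\mathbf r_c$ the center of an interior ball of radius $R_0$. Let $v_*$ be the largest speed in $(0,\tau]$, and let $N_b$ and $N_d$ count the bulk collisions and diffuse hits in that interval. Both $v_*$ and $N_b$ have moments of all orders.

A specular hit lowers $(\mathbf r-\mathbf r_c)\cdot\mathbf v$ by at least $R_0|\Delta\mathbf v|$. Bounding all other changes in this quantity gives

$$R_0\sum_{\rm specular}|\Delta\mathbf v|\le2\ell v_*(1+N_b+N_d)+\tau(v_*^2+g\ell).$$

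Diffuse hits add at most $2v_*N_d$ to $\sum|\Delta\mathbf v|$. Also, $|\Delta P|$ is at most $|\Delta\mathbf v|$ times a polynomial in $v_*$. Thus (A2) follows once $N_d$ has all moments, which is immediate for specular walls.

In the remaining cases, each diffuse hit is a *success* with conditional probability at least some $c>0$, in the following sense.

- In setting (i) with $g=0$, a success is an emission aimed at the ball of radius $R_0/2$ about $\mathbf r_c$. The particle then travels at least $R_0/2$ unless a bulk collision intervenes. There are at most $N_*=1+N_b+2v_*\tau/R_0$ successes.
- In setting (ii), a success is a steep emission aimed at $D_R$, directed upward from the lower half of the accessible height or downward from the upper half. Such a flight lasts at least a fixed time, so the number of successes is bounded by a constant $N_*$.

The Chernoff bound gives $\Pr(N_d>m)\le\Pr(N_*\ge cm/2)+e^{-cm/8}$. Since $N_*$ has all moments, so does $N_d$.
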